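\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assuF}{Assumption (F)}
\newtheorem*{assuT}{Assumption (T)$_n$}
\newtheorem*{assuP}{Assumption (P)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{conv}{Convention of notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}

\begin{document}

\title{A short construction of mixed dimensional infinite soliton trains}
\author{Claude}
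\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Tsai \cite{LT} proved that nonlinear Schr\"odinger equations
have solutions asymptotic to infinitely many solitons of several
dimensions, such as line-point trains in the plane and plane-line-point
trains in space. We give a short proof of their theorems, and remove some
of the restrictions on the dimensions, the exponents and the initial time.
After the nonlinearity is cut off, all the errors are produced by one
contraction argument that involves no derivatives. Their $L^\infty$ and
gradient bounds are deduced afterwards from H\"older continuity in time.
\end{abstract}

\section{Introduction}

Let $u(t,x)$ be complex-valued, with $t\ge0$ and $x\in\R^d$. We study
solutions of
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+f(u)=0
\end{equation}
that split into infinitely many solitons as $t\to\infty$. The solitons
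may depend on different numbers of space variables, in which case $u$ is
called a \emph{mixed dimensional train}.

Outside the integrable case, solutions with finitely many solitons were
first obtained by Merle \cite{Me}, and then by energy methods in
\cite{MM,CMM,CL}. Le Coz, Li and Tsai \cite{LLT,LeT} built infinite trains
of fast solitons by a fixed point argument. Mixed dimensional trains are
due to Lin and Tsai \cite{LT}, and our purpose is to simplify their
construction. We work under their two assumptions, except that we do not
need $\al_2$ to be energy-subcritical.

\begin{assuF}
$f(z)=g(|z|^2)z$ with $g\in C([0,\infty),\R)\cap C^2((0,\infty),\R)$ and
$g(0)=0$. For some $C_0>0$ and $0<\al_1\le\al_2<\infty$,
\[
|sg'(s)|+|s^2g''(s)|\le C_0(s^{\al_1/2}+s^{\al_2/2})\qquad(s>0).
\]
\end{assuF}

\begin{assuT}
There are $\omega_*,a,D>0$ such that, for $0<\omega<\omega_*$, the equation
$-\Delta\varphi+\omega\varphi=f(\varphi)$ has a nonzero solution
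$\varphi\in H^1(\R^n,\R)$ with
\[
|\varphi(x)|+\omega^{-1/2}|\na\varphi(x)|
\le D\omega^{1/\al_1}e^{-a\omega^{1/2}|x|}.
\]
\end{assuT}

\subsection{Mixed dimensional trains}

Let $\cD$ be a finite set of dimensions, and assume (F) and (T)$_n$ for all
$n\in\cD$, with common constants. A function on $\R^n$ is also regarded as
a function of the first $n$ coordinates of any larger space. Split
$\N=\{1,2,\dots\}$ into infinite sets $J_n$, $n\in\cD$. For $j\in J_n$ take a
bound state $\varphi_j$ from (T)$_n$ with frequency $\ka_j^2$, where
$\ka_j>0$, a velocity $v_j\in\R^n$ and a phase $\vartheta_j\in\R$. The
solitons and the profiles are
\[
R_j=e^{i(\ka_j^2t+\frac12v_j\cdot x-\frac14|v_j|^2t+\vartheta_j)}
\varphi_j(x-v_jt),\qquad T_n=\sum_{j\in J_n}R_j .
\]
Each $R_j$ solves \eqref{NLS}. Our condition on the parameters involves
three positive numbers $\Lambda,K,\ep$.

\begin{assuP}
For all $j$ and all $k\ne j$,
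\[
\ka_j\le\ep2^{-j},\qquad \ka_j|v_j|\le K,\qquad
\min(\ka_j,\ka_k)\,|v_j-v_k|\ge\Lambda,
\]
where $v_j-v_k$ is taken in the coordinates common to both vectors.
\end{assuP}

For any $\Lambda$ and any small $\ep$, this holds with $K=2\Lambda$ for
\begin{equation}\label{example}
\ka_j=\ep2^{-j},\qquad v_j=(2\Lambda/\ka_j,0,\dots,0).
\end{equation}
As in \cite{LT}, we use one error for each dimension, and look for a
distributional solution
\begin{equation}\label{ansatz}
u=\sum_{n\in\cD}(T_n+\eta_n),\qquad \eta_n\in C([0,\infty),L^2(\R^n)).
\end{equation}

\subsection{Main results}

A pair $(q,r)\in[2,\infty]^2$ is \emph{admissible} in dimension $n$ if
$\frac2q+\frac nr=\frac n2$ and $(n,q,r)\ne(2,2,\infty)$. Following \cite{LT},
let $\|\cdot\|_{S(t)}$ be the supremum of the norms of
$L^q([t,\infty),L^r(\R^n))$ over admissible pairs, with $r\le4$ if $n=2$.

\begin{thm}\label{thm:mixed}
Consider one of the following cases.
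\begin{itemize}
\item[\textup{(a)}] $\cD=\{e,d\}$ with $1\le e\le3$ and $e<d$,
$\al_2\le4/d$, and
\[
M(t)=\|\eta_e(t)\|_{L^2\cap L^\infty}+\|\eta_d\|_{S(t)}.
\]
\item[\textup{(b)}] $\cD=\{1,2\}$, $1\le\al_1<4/3$, and
\[
M(t)=\|\eta_1(t)\|_{H^1\cap W^{1,\infty}}+\|\eta_2(t)\|_{L^\infty}
+\|\eta_2\|_{S(t)}+\|\na\eta_2\|_{S(t)}.
\]
\item[\textup{(c)}] $\cD=\{1,2,3\}$, $1\le\al_1<4/3$, $\al_2\le4/3$, and
$M(t)$ is the quantity in \textup{(b)} plus $\|\eta_3\|_{S(t)}$.
\end{itemize}
For every $\lambda>0$ there is $\Lambda>0$ with the following property.
Let $K,\rho>0$, and let $\ep$ be small enough. Then for every profile
satisfying \textup{(P)}, equation \eqref{NLS} has a solution of the form
\eqref{ansatz} with
\[
M(t)\le\rho e^{-\lambda t}\qquad(t\ge0).
\]
\end{thm}

The same method gives the single dimensional results of \cite{LT}.

\begin{thm}\label{thm:single}
Let $\cD=\{d\}$, $d\le3$, and $\eta=\eta_d$. The conclusion of Theorem
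\ref{thm:mixed} also holds in the following cases.
\begin{itemize}
\item[\textup{(a)}] $\al_1<4/d$, and $M(t)=\|\eta(t)\|_{H^s}$ for any fixed
$0<s<\min(2,2/\al_1)$.
\item[\textup{(b)}] $\al_1<2$, and
$M(t)=\|\eta(t)\|_{L^2\cap L^\infty}+\|\na\eta(t)\|_{L^2\cap L^r}$ for some
$r=r(d,\al_1)>d$, with $r=\infty$ if $d=1$.
\item[\textup{(c)}] $d=1$, and $M(t)=\|\eta(t)\|_{L^2\cap L^\infty}$.
\end{itemize}
\end{thm}

\begin{rem}
The theorems of \cite{LT} assert that trains exist for some choice of
frequencies and velocities. By \eqref{example}, Theorem \ref{thm:mixed}
contains their Theorems 4.5, 4.7 and 4.8, and Theorem \ref{thm:single}
contains their Theorems 3.7 and 3.9 and Corollary 3.11. We do not need
their condition $d\le e+3$, their lower bound $\al_1>1/3$ for $L^\infty$
control in three dimensions, or a positive initial time. The bound on
$\|\eta_2(t)\|_{L^\infty}$ at each time is also an addition. Assumption (P)
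is chosen for brevity, and is not meant to describe every sequence of
parameters to which either method applies.
\end{rem}

\subsection{General idea}

The dimensions are added in increasing order, so each train becomes the
background for the next one and has to be bounded. In \cite{LT} the
necessary bounds are built into the fixed point spaces. This leads to five
contraction arguments, to product estimates in Strichartz spaces with
gradients, and to separate decay estimates for each kind of interaction and
for its gradient. We avoid these in three steps.

1) We replace $f$ by a globally Lipschitz function that agrees with it on
the unit disc. An error can then be constructed from the $L^2$ decay of the
source term alone. One pointwise inequality gives this decay for all the
interactions at once.

2) Gronwall's inequality shows that the error is H\"older continuous in
time with values in $L^2$. The equation turns this into a uniform bound in
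$H^s(\R^n)$ with $s>n/2$. No further separation of the solitons is used.

3) Interpolation with $L^2$ gives decay and smallness of the stronger
norms. In particular $|u|\le1$, so $u$ solves the original equation.

Several ingredients are borrowed. The ansatz \eqref{ansatz} is from
\cite{LT}, and the contraction in an exponentially weighted Strichartz norm
is from \cite{LLT}. Cutting off a nonlinearity is a standard device in
invariant manifold theory. Trading two space derivatives for one time
derivative is Kato's idea \cite{Ka}; fractional versions are in
\cite{Pe,PT}. C\^ote and Friederich \cite{CF} interpolate between Sobolev
norms of the error for finite multi-solitons with smoother $f$.

Section \ref{sec:basic} estimates the nonlinearity and the profile, and
Section \ref{sec:add} contains the contraction argument. We prove Theorem
\ref{thm:single}(a) in Section \ref{sec:single} and Theorem \ref{thm:mixed}
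in Section \ref{sec:mixed}. Appendix \ref{app} completes the proof of
Theorem \ref{thm:single}, and is not used for mixed trains.

\section{Basic inequalities}\label{sec:basic}

\begin{conv}
Put $\al=\al_1$ and $\ga=\min(1,\al)$. We first fix a large number $\mu$
and set $\Lambda=2\mu/(a\ga)$. Then we fix $K$, and finally we let
$\ep\to0$. The finitely many lower bounds imposed on $\mu$ will not depend
on $K$ or $\ep$. We write $\|\cdot\|_p$ for the spatial $L^p$ norm, and
\[
\delta_hX(t)=X(t+h)-X(t)\qquad(t\ge0,\ 0<h\le1).
\]
The symbols $\lesssim$ and $O(\cdot)$ allow constants depending on $f$,
$\cD$, the exponents, $\mu$ and $K$. The symbol $o(1)$ refers to $\ep\to0$.
All three are uniform in $t$, $h$, $j$ and the profile satisfying (P).

A quantity $X(t)\ge0$ is \emph{negligible} if $X(t)\le o(1)e^{-c\mu t}$ for
some $c>0$ independent of $\mu$, $K$ and $\ep$. Finite sums and positive
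powers of negligible quantities are negligible. To prove the theorems it
suffices to show that $M(t)$ is negligible, since we may take
$\mu\ge\lambda/c$.
\end{conv}

Fix a smooth real function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and let
\[
F(z)=\chi(|z|)f(z).
\]
Primes on $f$ and $F$ denote differentials on $\C=\R^2$. Integrating the
bound on $g'$ gives $|g(s)|\lesssim s^{\al_1/2}+s^{\al_2/2}$. Hence $f$ and
$F$ are $C^1$, and for $z\neq0$
\[
|f'(z)|\lesssim|z|^{\al_1}+|z|^{\al_2},\qquad
|F'(z)|\lesssim\min(1,|z|)^\al,\qquad |F''(z)|\lesssim|z|^{\al-1}.
\]
We put $L=1+\sup|F'|$.

\begin{lem}\label{lem:F}
$|F'(z)-F'(w)|\lesssim|z-w|^\ga\min(1,|z|+|w|)^{\al-\ga}$ for $z,w\in\C$.
\end{lem}

\begin{proof}
Let $|w|\le|z|$. If $|z-w|\ge|z|/2$, use the bound on $F'$. Otherwise the
segment $[w,z]$ lies in $\{|z|/2\le|\zeta|\le|z|\}$, so we may assume
$|z|\le4$. The bound on $F''$ then controls the left side by
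$|z-w||z|^{\al-1}\le|z-w|^\ga|z|^{\al-\ga}$.
\end{proof}

We measure the solitons by envelopes that decay at half their rate:
\[
w_j=e^{-\frac a2\ka_j|x-v_jt|},\qquad E_n=\sum_{j\in J_n}\ka_j^{2/\al}w_j .
\]
By (T)$_n$ and $|v_j|\le K/\ka_j$,
\begin{equation}\label{R}
|R_j|+\ka_j|\na R_j|+\ka_j^2|\partial_tR_j|\lesssim\ka_j^{2/\al}w_j^2 .
\end{equation}
For $j\ne k$, the triangle inequality in the common coordinates gives
$w_jw_k\le e^{-a\Lambda t/2}=e^{-\mu t/\ga}$. Since $w_j\le w_j^\ga$, we get
for $j\in J_n$
\begin{equation}\label{sep}
w_j\Bigl(\sum_{k\ne j}|R_k|\Bigr)^\ga\lesssim e^{-\mu t}E^\ga,
\qquad E=\sum_{m\le n}E_m .
\end{equation}
Here $k$ runs over the solitons of dimension at most $n$, and sums over
$m$ are always taken in $\cD$.

\begin{lem}\label{lem:size}
Let $n\in\cD$ and $0\le\theta\le1$.
\begin{itemize}
\item[\textup{(i)}] $\|E_n\|_p=o(1)$ if $n\al/2<p\le\infty$.
\item[\textup{(ii)}] $\|\na T_n\|_\infty\lesssim1$ if $\al<2$, and
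$\|\delta_hT_n\|_\infty\lesssim h^\theta$ if $\theta<1/\al$.
\item[\textup{(iii)}] Let $1\le m\le n$, $2\le q<\infty$, $\psi\in L^q(\R^m)$,
and $\sigma=\frac2\al+\frac mq-\frac n2$. With the norms on the left taken
on $\R^n$,
\begin{align*}
\|\psi E_n\|_2&\le o(1)\|\psi\|_q &&\text{if }\sigma>0,\\
\textstyle\sum_{j\in J_n}\|\psi\na R_j\|_2&\lesssim\|\psi\|_q
&&\text{if }\sigma>1,\\
\textstyle\sum_{j\in J_n}\|\psi\,\delta_hR_j\|_2&\lesssim h^\theta\|\psi\|_q
&&\text{if }\sigma>2\theta.
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
By scaling, $\|w_j\|_p\lesssim\ka_j^{-n/p}$. By H\"older's inequality in the
first $m$ variables and scaling,
$\|\psi w_j\|_2\lesssim\ka_j^{m/q-n/2}\|\psi\|_q$. Both bounds hold at all
times. By \eqref{R}, applying $\na$ to $R_j$ therefore costs a factor
$\ka_j^{-1}$, and applying $\delta_h$ costs
$\min(1,h\ka_j^{-2})\le h^\theta\ka_j^{-2\theta}$. In each case a positive
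power of $\ka_j$ remains, and $\sum_j\ka_j^b=o(1)$ for every $b>0$. If $p<1$
in (i), we sum the $p$-th powers of the norms.
\end{proof}

When $m=n\le3$ and $q=2/\ga$, the exponent in (iii) satisfies
\begin{equation}\label{sigma}
\sigma=\frac2\al-\frac{n(1-\ga)}2\ge s_*:=\min\Bigl(2,\frac2\al\Bigr).
\end{equation}
This is an equality if $\al\ge1$, and follows from
$\frac2\al-2\ge2(1-\al)$ if $\al<1$.

\section{Adding the solitons of one dimension}\label{sec:add}

Define
\[
\cI N(t)=-i\int_t^\infty e^{i(t-\tau)\Delta}N(\tau)\,d\tau,
\]
so that $\eta=\cI N$ solves $i\partial_t\eta+\Delta\eta+N=0$. We use the
Strichartz estimates \cite{KT,Ca} in the following form. For admissible
pairs $(q,r)$, $(\tilde q,\tilde r)$ and $I=[t,t_1)$ with $t_1\le\infty$,
\begin{equation}\label{Str}
\|\eta\|_{L^q(I,L^r)}\le
C\bigl(\|\eta(t_1)\|_2+\|N\|_{L^{\tilde q'}(I,L^{\tilde r'})}\bigr),
\end{equation}
and $\eta$ is continuous in $L^2$. Here $\eta(\infty)=0$, and $C$ depends
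only on the dimension and the two pairs.

\begin{prop}\label{prop:add}
Let $n\in\cD$. Suppose that $U=\sum_{m<n}(T_m+\eta_m)$ solves \eqref{NLS},
and that each $\|\eta_m(t)\|_{L^2\cap L^\infty(\R^m)}$, $m<n$, is negligible.
Suppose also that $\al\le4/n$, or that $n=\min\cD\le3$. Let $\tilde f=F$; if
$\al_2\le4/n$, we also allow $\tilde f=f$. Then there is
$\eta\in C([0,\infty),L^2(\R^n))$, with $\|\eta\|_{S(t)}$ negligible, such that
\begin{equation}\label{N}
\eta=\cI N,\qquad N=\tilde f(u)-F(U)-\sum_{j\in J_n}F(R_j),\qquad
u=U+T_n+\eta .
\end{equation}
The function $u$ solves $i\partial_tu+\Delta u+\tilde f(u)=0$. If
$\tilde f=F$, then $\|N(t)\|_2\lesssim1$.
\end{prop}

\begin{proof}
Let $W=U+T_n$. By Lemma \ref{lem:size}(i), $U$, $W$ and all $R_j$ take values
in the unit disc, where $f=F$. So \eqref{N} implies the equation for $u$,
and $N=\tilde f(W+\eta)-\tilde f(W)+H$, where
\[
H=F(W)-F(U)-\sum_{j\in J_n}F(R_j)
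=\sum_{j\in J_n}\int_0^1\bigl[F'(U+bT_n)-F'(bR_j)\bigr]R_j\,db .
\]

\textbf{Part 1. Estimate of $H$.} Apply Lemma \ref{lem:F} twice, first to
remove the errors $\eta_m$ from $U$, and then to remove the solitons other
than $R_j$. Up to a constant, this bounds the bracket by
$\sum_{m<n}|\eta_m|^\ga+(\sum_{k\ne j}|R_k|)^\ga E^{\al-\ga}$. By \eqref{R}
and \eqref{sep},
\begin{equation}\label{H}
|H|\lesssim
\Bigl(\sum_{m<n}|\eta_m|^\ga+e^{-\mu t}\sum_{m\le n}E_m^\al\Bigr)E_n .
\end{equation}
Now use Lemma \ref{lem:size}(iii). For $\psi=|\eta_m|^\ga$ take $q=2/\ga$, so
that $\|\psi\|_q=\|\eta_m\|_2^\ga$. For $\psi=E_m^\al$ take $q=2/\ga$ if
$m\le3$, and $q=m$ otherwise. Then $q>m/2$, so $\|\psi\|_q\lesssim1$ by Lemma
\ref{lem:size}(i). The condition $\sigma>0$ is automatic if $\al\le4/n$, and
follows from \eqref{sigma} if $n=\min\cD\le3$. Hence $\|H(t)\|_2$ is
negligible, say
\[
\|H(t)\|_2\le Ae^{-\nu t},\qquad \nu=c\mu,\quad A=o(1).
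\]

\textbf{Part 2. Contraction.} Let $X$ be the Banach space of all
$\eta\in C([0,\infty),L^2)$ with
$\|\eta\|_X=\sup_{t\ge0}e^{\nu t}\|\eta\|_{S(t)}<\infty$, and let
$\Phi\eta=\cI[\tilde f(W+\eta)-\tilde f(W)+H]$. In this part $C$ depends only
on $\tilde f$ and $n$. For either choice of $\tilde f$,
\[
|\tilde f(W+\eta)-\tilde f(W+\zeta)|
\le C|\eta-\zeta|+C(|\eta|+|\zeta|)^{4/n}|\eta-\zeta| .
\]
Split the difference into two pieces accordingly. In \eqref{Str}, put the
first in $L^1_tL^2_x$ and the second in $L^{p'}_{t,x}$, where $p=2+4/n$. The
pair $(p,p)$ is one of those defining $S(t)$, and $(1+4/n)p'=p$. So for
$\|\eta\|_X,\|\zeta\|_X\le A$,
\[
\|\Phi\eta-\Phi\zeta\|_X\le C(\nu^{-1}+A^{4/n})\|\eta-\zeta\|_X,
\qquad \|\Phi0\|_X\le C\nu^{-1}A .
\]
For large $\mu$ and small $\ep$, $\Phi$ is thus a contraction of the closed
ball of radius $A$ into itself. Its fixed point satisfies \eqref{N}. The
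last assertion follows from $|N|\le L|\eta|+|H|$.
\end{proof}

\begin{rem}\label{rem:cut}
If $\tilde f=F$ and $\|\eta(t)\|_\infty$ turns out to be negligible, then
$|u|\le1$ for small $\ep$, and $u$ solves \eqref{NLS}.
\end{rem}

\section{Single dimensional trains with $H^s$ control of errors}
\label{sec:single}

The following lemma is our source of regularity. Note that the term
$O(h^\theta)$ in its hypothesis need not be small or decay in time.

\begin{lem}\label{lem:reg}
Let $\eta,N$ be given by Proposition \ref{prop:add} with $\tilde f=F$.
Suppose that, for some $0<\theta\le1$,
\begin{equation}\label{hyp}
\|\delta_hN(t)\|_2\le L\|\delta_h\eta(t)\|_2+O(h^\theta).
\end{equation}
Fix $0<s<2\theta$. Then $\|\eta(t)\|_{H^s}$ is negligible, and
$\|\delta_h\eta(t)\|_2\lesssim h^{s/2}$.
\end{lem}

\begin{proof}
Fix $s<s_1<2\theta_1<2\theta$, and let $y(t)=\|\delta_h\eta(t)\|_2$. We know
that $y(t)\lesssim e^{-\nu t}$ with $\nu=c\mu$. Since
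$\delta_h\eta=\cI\delta_hN$, we have for all $t,\ell\ge0$
\[
y(t)\le y(t+\ell)+\int_t^{t+\ell}\bigl(Ly(\tau)+O(h^\theta)\bigr)\,d\tau .
\]
Gronwall's inequality, run backward from $t+\ell$, gives
$y(t)\lesssim e^{L\ell}(e^{-\nu\ell}+h^\theta)$. Choose $\ell$ so that
$e^{-\nu\ell}=h$. If $\mu$ is so large that $L/\nu\le\theta-\theta_1$, we get
$y(t)\lesssim h^{\theta_1}$, which proves the second assertion.

By Duhamel's formula on $[t,t+h]$,
\[
\|(e^{ih\Delta}-1)\eta(t)\|_2\le y(t)+\int_t^{t+h}\|N(\tau)\|_2\,d\tau
\lesssim h^{\theta_1}.
\]
For $|\xi|\ge1$, rescaling $h$ shows that
$\int_0^1|e^{-ih|\xi|^2}-1|^2h^{-1-s_1}\,dh\gtrsim|\xi|^{2s_1}$. Plancherel's
theorem therefore gives
\[
\|\eta(t)\|_{H^{s_1}}^2\lesssim\|\eta(t)\|_2^2
+\int_0^1h^{2\theta_1-1-s_1}\,dh\lesssim1 .
\]
By interpolation, $\|\eta(t)\|_{H^s}\lesssim\|\eta(t)\|_2^{1-s/s_1}$, which is
negligible.
\end{proof}

To check \eqref{hyp}, write $X^b=(1-b)X(t)+bX(t+h)$ and
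$X^*=|X(t)|+|X(t+h)|$. The fundamental theorem of calculus, applied to
\eqref{N}, gives
\begin{equation}\label{dN}
\begin{split}
\delta_hN=\int_0^1\Bigl\{F'(u^b)\delta_h\eta
&+\sum_{j\in J_n}\bigl[F'(u^b)-F'(R_j^b)\bigr]\delta_hR_j\\
&+\bigl[F'(u^b)-F'(U^b)\bigr]\delta_hU\Bigr\}\,db .
\end{split}
\end{equation}

\begin{prop}\label{prop:Hs}
Let $n=\min\cD\le3$, and let $\eta$ be given by Proposition \ref{prop:add}
with $\tilde f=F$. For fixed $0<s<s_*$, $\|\eta(t)\|_{H^s}$ is negligible and
$\|\delta_h\eta(t)\|_2\lesssim h^{s/2}$. If $\al<4/n$, then
$\|\eta(t)\|_\infty$ is negligible and $T_n+\eta$ solves \eqref{NLS}.
\end{prop}

\begin{proof}
Here $U=0$. Let $Z=E_n^\al+|\eta|^\ga$. By Lemma \ref{lem:F},
$|F'(u^b)|+|F'(R_j^b)|\lesssim Z^*$, and by Lemma \ref{lem:size}(i),
$\|Z\|_{2/\ga}\lesssim1$. Apply Lemma \ref{lem:size}(iii) with $\psi=Z^*$ to
the sum in \eqref{dN}. In view of \eqref{sigma}, we obtain \eqref{hyp} for
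every $0<\theta<s_*/2$, and Lemma \ref{lem:reg} gives the first statement.
If $\al<4/n$, then $s_*>n/2$, and we conclude by Sobolev embedding and
Remark \ref{rem:cut}.
\end{proof}

In particular, Theorem \ref{thm:single}(a) is proved.

\section{Mixed dimensional trains}\label{sec:mixed}

\subsection{Construction of $e$D-$d$D trains}

\begin{proof}[Proof of Theorem \ref{thm:mixed}(a)]
Since $\al\le4/d<4/e$, Proposition \ref{prop:Hs} gives a solution
$U=T_e+\eta_e$ with $\|\eta_e(t)\|_{L^2\cap L^\infty}$ negligible. Proposition
\ref{prop:add}, with $n=d$ and $\tilde f=f$, gives $\eta_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}(b)]
Now $\ga=1$. As $\al<4/3$, we can fix $s$ and $\theta$ with
\[
\frac32<s<\frac2\al,\qquad
\frac12<\theta<\min\Bigl(\frac s3,\frac1\al-\frac14\Bigr).
\]

\textbf{Part 1. The 1D train.} Proposition \ref{prop:Hs} gives a solution
$U=T_1+\eta_1$, with $\eta_1$ negligible in
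$H^s(\R)\subset H^1\cap W^{1,\infty}$. On $\R$ we have
$\|\phi\|_\infty^3\le3\|\phi\|_2^2\|\phi'\|_\infty$, so
$\|\delta_h\eta_1\|_\infty\lesssim h^{s/3}$. With Lemma \ref{lem:size}(i) and
(ii), this yields
\begin{equation}\label{U}
\|U\|_{L^2(\R)}+\|\na U\|_\infty\lesssim1,\qquad
\|\delta_hU\|_\infty\lesssim h^\theta .
\end{equation}

\textbf{Part 2. The 2D error.} Let $\eta=\eta_2$ be given by Proposition
\ref{prop:add} with $n=2$ and $\tilde f=F$. The function $Y=E_2+|\eta|$ is
bounded in $L^2(\R^2)$, by Lemma \ref{lem:size}(i). Since $F'$ is Lipschitz,
\eqref{dN} gives
\[
|\delta_hN|\le L|\delta_h\eta|
+O\Bigl((U^*+Y^*)\sum_{j\in J_2}|\delta_hR_j|+Y^*|\delta_hU|\Bigr).
\]
Use \eqref{U} for the last term. For the sum, use Lemma \ref{lem:size}(iii)
with $q=2$ and $(\psi,m)=(U^*,1)$ or $(Y^*,2)$. In both cases
$\sigma\ge\frac2\al-\frac12>2\theta>1$. Thus \eqref{hyp} holds. By Lemma
\ref{lem:reg} and Sobolev embedding, $\|\eta(t)\|_{H^1\cap L^\infty}$ is
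negligible. By Remark \ref{rem:cut}, $u$ solves \eqref{NLS}.

\textbf{Part 3. Estimate of $\|\na\eta\|_{S(t)}$.} The chain rule gives
\begin{equation}\label{gradN}
\na N=F'(u)\na\eta+\sum_{j\in J_n}[F'(u)-F'(R_j)]\na R_j+[F'(u)-F'(U)]\na U .
\end{equation}
The brackets are $O(|U|+Y)$ and $O(Y)$, as in Part 2. Since $\sigma>1$,
Lemma \ref{lem:size}(iii) and \eqref{U} give $\|\na N(t)\|_2\lesssim1$. By
\eqref{Str}, $\|\na\eta\|_{L^3(I,L^6)}\lesssim1$ on $I=[t,t+1)$. Hence
\[
\|\na\eta\|_{L^4(I,L^4)}\le
\|\na\eta\|_{L^\infty(I,L^2)}^{1/4}\|\na\eta\|_{L^3(I,L^6)}^{3/4}
\]
is negligible. Summing over consecutive unit intervals, we see that
$\|\na\eta\|_{L^4([t,\infty),L^4)}$ is negligible. The other norms in $S(t)$
follow by interpolation with $L^\infty_tL^2_x$.
\end{proof}

\subsection{Construction of 1D-2D-3D trains}

\begin{proof}[Proof of Theorem \ref{thm:mixed}(c)]
The proof of (b) gives a solution $U=T_1+\eta_1+T_2+\eta_2$ whose two errors
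are negligible in $L^2\cap L^\infty$. Proposition \ref{prop:add}, with $n=3$
and $\tilde f=f$, gives $\eta_3$.
\end{proof}

\appendix

\section{The remaining single dimensional cases}\label{app}

We prove Theorem \ref{thm:single}(b) and (c). Let $\eta$ be as in
Proposition \ref{prop:Hs}, with $n=d$. That proposition and Sobolev
embedding give (b) if $d=2$ or $\al<4/3$, and give (c) if $\al<4$. So assume
$\al\ge4/3$ and $d\in\{1,3\}$. Write $T=T_d$ and $E=E_d$. The function
$Z=E^\al+\min(1,|\eta|)$ is bounded in $L^2\cap L^\infty$, and
$|F'(T+b\eta)|\lesssim Z$ for $0\le b\le1$.

We use the dispersive inequality
$\|e^{it\Delta}\phi\|_r\le C|t|^{-d(1/2-1/r)}\|\phi\|_{r'}$, valid for
$2\le r\le\infty$ (see \cite{Ca}). When $d(\frac12-\frac1r)<1$, it shows that
$\cI$ maps functions negligible in $L^{r'}$ to functions negligible in $L^r$.

\begin{proof}[Proof of Theorem \ref{thm:single}(c)]
By \eqref{H}, $|N|\lesssim Z|\eta|+e^{-\mu t}E^{1+\al}$, which is negligible
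in $L^1(\R)$. So $\|\eta(t)\|_\infty$ is negligible, and Remark \ref{rem:cut}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}(b)]
Since $\al<2$, $\|\eta(t)\|_{H^1}$ is negligible by Proposition
\ref{prop:Hs}. Put $V=\sum_j\ka_j^{2/\al-1}w_j$ and
$\beta=\frac1d(\frac2\al-1)>0$. As in Lemma \ref{lem:size}(i),
$\|V\|_p=o(1)$ for $\frac1p<\beta$, while $\|E\|_p=o(1)$ for
$\frac1p<\frac2{d\al}$. In \eqref{gradN}, with $U=0$, add and subtract
$F'(T)$ in the first bracket. Lemma \ref{lem:F}, \eqref{R} and \eqref{sep}
give
\[
|\na N|\lesssim Z|\na\eta|+|\eta|E^{\al-1}V+\min(1,|\eta|)^\al V
+e^{-\mu t}E^\al V .
\]
Let $1\le p\le2$. The first term is negligible in $L^p$. By H\"older's
inequality, so are the other three if $1/p$ is less than, respectively,
\[
\frac12+\frac1d,\qquad\frac\al2+\beta,\qquad\frac2d+\beta .
\]
If $d=1$, these numbers exceed $1$, because $\frac\al2+\frac2\al>2$, and we
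take $p=1$. If $d=3$, they exceed $2/3$, and we take $p$ slightly less than
$3/2$. In both cases $r=p'$ satisfies $r>d$ and $d(\frac12-\frac1r)<1$, so
$\na\eta=\cI\na N$ is negligible in $L^r$. By the Gagliardo--Nirenberg
inequality, $\|\eta(t)\|_\infty$ is negligible too, and Remark \ref{rem:cut}
finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant
Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CF} R. C\^ote and X. Friederich, On smoothness and uniqueness of
multi-solitons of the non-linear Schr\"odinger equations, \emph{Comm. Partial
Differential Equations} 46 (2021), no.~12; arXiv:2006.10987.

\bibitem{CL} R. C\^ote and S. Le Coz, High-speed excited multi-solitons in
nonlinear Schr\"odinger equations, \emph{J. Math. Pures Appl.} 96 (2011),
135--166.

\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, Construction of multi-soliton
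solutions for the $L^2$-supercritical gKdV and NLS equations, \emph{Rev. Mat.
Iberoam.} 27 (2011), 273--302.

\bibitem{Ka} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst.
H. Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J.
Math.} 120 (1998), 955--980.

\bibitem{LLT} S. Le Coz, D. Li and T.-P. Tsai, Fast-moving finite and infinite
trains of solitons for nonlinear Schr\"odinger equations, \emph{Proc. Roy.
Soc. Edinburgh Sect. A} 145 (2015), 1251--1282.

\bibitem{LeT} S. Le Coz and T.-P. Tsai, Infinite soliton and kink-soliton
trains for nonlinear Schr\"odinger equations, \emph{Nonlinearity} 27 (2014),
2689--2709.

\bibitem{LT} L. Lin and T.-P. Tsai, Mixed dimensional infinite soliton trains
for nonlinear Schr\"odinger equations, \emph{Discrete Contin. Dyn. Syst.} 37
(2017), no.~1; arXiv:1502.02337. Theorem numbers refer to the arXiv version.

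\bibitem{MM} Y. Martel and F. Merle, Multi solitary waves for nonlinear
Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
23 (2006), 849--864.

\bibitem{Me} F. Merle, Construction of solutions with exactly $k$ blow-up
points for the Schr\"odinger equation with critical nonlinearity, \emph{Comm.
Math. Phys.} 129 (1990), 223--240.

\bibitem{Pe} H. Pecher, Solutions of semilinear Schr\"odinger equations in
$H^s$, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 67 (1997), 259--296.

\bibitem{PT} B. Pineau and M. A. Taylor, On the optimal Sobolev threshold for
evolution equations with rough nonlinearities, arXiv:2505.14966.

\end{thebibliography}

\end{document}
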